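\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\mcM{{\mathcal M}}
\def\oM{{\overline{\mathcal M}}}
\def\mbQ{{\mathbb Q}}
\def\mbS{{\mathbb S}}
\def\mcP{{\mathcal P}}
\def\bk{{\overline\kappa}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Layers of tautological relations on $\mcM_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We split the tautological ring of $\mcM_{g,n}$ into layers, according to the number of marked points on which a class depends. Its Betti numbers are therefore polynomials in $n$ for all $n\ge0$. In each degree up to the middle one we find the highest layer containing a relation, and we prove the generalized perfect pairing conjecture and Pixton's conjecture in that layer, if it is positive, and in all layers above it. We also construct differential operators that preserve both conjectural ideals of relations.
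\end{abstract}

\section{Introduction}

This paper is about the relations between $\psi$- and $\kappa$-classes on the moduli space $\mcM_{g,n}$ of smooth curves of genus $g\ge2$ with $n$ marked points.

Buryak, Shadrin and Zvonkine \cite{BSZ} proved that the top tautological group $R^{g-1}(\mcM_{g,n})$ has dimension $n$, and they computed the products in it. They asked whether these products detect every nonzero tautological class. This extends a conjecture of Faber \cite{Fab} about $\mcM_g$. A competing description of the relations was proposed by Pixton \cite{Pix}.

We study both descriptions for all $n$ at once. The dimension of every tautological group turns out to be a polynomial in $n$, just as that of the top group is. Up to the middle degree we compute its leading coefficients, and we show that they agree with both conjectures.

These are partial results. We do not decide whether Pixton's relations are complete on $\mcM_{g,n}$, and we obtain no new case of the Faber--Zagier conjecture for $\mcM_g$.

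The main tool is a residue formula for the top intersection numbers. It turns the pairing into an operation on power series, so that classes detecting different monomials can be multiplied together.

\subsection{Three ideals of relations}

Let
$$
\mbS_n:=\mbQ[\psi_1,\ldots,\psi_n,\kappa_1,\kappa_2,\ldots],\qquad \kappa_0:=N:=2g-2+n,
$$
with $\deg\psi_i=1$ and $\deg\kappa_j=j$. A superscript will denote a homogeneous part. The variable $\kappa_j$ stands for the class $\pi_*(\psi_{n+1}^{j+1})$, where $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$. On $\mcM_{g,n}$ the class
$$
\bk_j:=\kappa_j-\psi_1^j-\cdots-\psi_n^j
$$
is pulled back from $\mcM_g$. The tautological ring is $R^*(\mcM_{g,n})=\mbS_n/I_n$, where $I_n$ is the ideal of polynomials that vanish in rational cohomology. Everything below also holds in the rational Chow ring.

For $n\ge1$ the classes $\alpha_s:=\lambda_g\lambda_{g-1}\prod_{i\ne s}\psi_i$ vanish on the boundary of $\oM_{g,n}$. They give a basis of linear forms on $R^{g-1}(\mcM_{g,n})$, see \cite{BSZ}. Put
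$$
K_n:=\Big\{P\in\mbS_n\ \Big|\ \int_{\oM_{g,n}}\alpha_sPQ=0\text{ for all $s$ and all $Q\in\mbS_n$}\Big\}.
$$
For $n=0$ we use the single class $\lambda_g\lambda_{g-1}$ instead.

The third ideal is defined by a generating series. For power series $\Psi,\phi_1,\ldots,\phi_n$ in $t$, with $\Psi=\Psi(0)\exp(\sum_{j\ge1}c_jt^j)$ invertible, let
\begin{equation}\label{eq:bracket}
\langle\Psi;\phi_1,\ldots,\phi_n\rangle:=\Psi(0)^{-N}\exp\Big(-\sum_{j\ge1}c_j\kappa_j\Big)\prod_{i=1}^n\phi_i(\psi_i).
\end{equation}
Its part of degree $d$ is denoted by $\langle\Psi;\phi\rangle_d$. Set
$$
A:=\sum_{m\ge0}\frac{(6m)!}{(2m)!(3m)!}\Big(\frac t{576}\Big)^m,\qquad
B:=\sum_{m\ge0}\frac{1+6m}{1-6m}\frac{(6m)!}{(2m)!(3m)!}\Big(\frac t{576}\Big)^m,
$$
and put $e_{3j}:=t^jA$ and $e_{3j+1}:=t^jB$. The space $\mcP_n^d$ is spanned by the coefficients of the monomials $p_{w_1}\cdots p_{w_m}$ in
\begin{equation}\label{eq:pixton}
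\Big\langle A+\sum_{w\ge1}p_we_w;\ e_{a_1},\ldots,e_{a_n}\Big\rangle_d
\end{equation}
for which the \emph{defect} $3d-g-1-\sum w_j-\sum a_i$ is even and nonnegative. No index is congruent to $2$ modulo $3$. These are the restrictions of Pixton's relations to $\mcM_{g,n}$. For $n=0$ they are the Faber--Zagier relations. They were proved in \cite{PP,PPZ,Jan}, so
$$
\mcP_n\subset I_n\subset K_n.
$$

\subsection{The conjectures}

The two conjectures are the following.
\begin{itemize}
\item(\emph{Generalized perfect pairing}) $I_n=K_n$.
\item(\emph{Pixton}) $I_n=\mcP_n$.
\end{itemize}
Faber checked both for $n=0$ and $g\le23$. Pixton \cite{Pix25} recently showed that for $n=0$ and $g=25$ the first is false and the second is true. In the stable range, roughly $3d\le g$, there are no relations at all, see \cite{Loo,Wahl}. In the top degree both conjectures are known, by \cite{BSZ} and \cite{KLLS}. For compact type and for stable curves the analogous pairings are degenerate in general \cite{PT,CLS}.

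\subsection{Main results}

For $T\subset\{1,\ldots,n\}$ let $\mbS_T\subset\mbS_n$ be the ring generated by the $\bk_j$ and by the $\psi_i$ with $i\in T$. For $i\in T$ define an $\mbS_{T\setminus i}$-linear map
\begin{equation}\label{eq:transfer}
\tau_i\colon\mbS_T\to\mbS_{T\setminus i},\qquad
\psi_i^a\mapsto\bk_a+\sum_{j\in T\setminus i}\psi_j^a,
\end{equation}
where $\bk_0:=2g-2$. Let $H_T\subset\mbS_T$ be the common kernel of these maps, and write $H_\ell$ when $T=\{1,\ldots,\ell\}$. We call
$$
I_{[\ell]}:=I_\ell\cap H_\ell,\qquad K_{[\ell]}:=K_\ell\cap H_\ell,\qquad R_{[\ell]}:=H_\ell/I_{[\ell]}
$$
the \emph{$\ell$-th layers} of $I$, $K$ and $R$.

\begin{thm}\label{thm:layers}
For every $n\ge0$ there is an isomorphism of representations of the symmetric group
$$
R^d(\mcM_{g,n})\cong\bigoplus_{\ell=0}^{\min(d,n)}\mathrm{Ind}_{S_\ell\times S_{n-\ell}}^{S_n}\big(R^d_{[\ell]}\boxtimes\mbQ\big).
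$$
The same decomposition holds for $I_n^d$ and $K_n^d$. In particular,
$$
\dim R^d(\mcM_{g,n})=\sum_{\ell=0}^d\binom n\ell\dim R^d_{[\ell]}\qquad\text{for all $n\ge0$}.
$$
\end{thm}

Polynomiality for large $n$ follows from the theory of FI-modules \cite{CEF}. Theorem~\ref{thm:layers} says that these FI-modules are free.

\begin{thm}\label{thm:kernel}
Let $1\le\ell\le d$.
\begin{enumerate}
\item If $3d\le g+\ell$, then $I^d_{[\ell]}=K^d_{[\ell]}=0$ and
$$
\dim R^d_{[\ell]}=\sum_{j=0}^{d-\ell}\binom{d-j-1}{\ell-1}p(j),
$$
where $p(j)$ is the number of partitions of $j$.
\item If $3d=g+\ell+1$, then $I^d_{[\ell]}=K^d_{[\ell]}$ has dimension one. It is spanned by the component in $H_\ell$ of Pixton's relation $\langle A;B,\ldots,B\rangle_d$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:count}
Suppose that $\ell:=3d-g-1$ is positive and that $2d\le g+1$. As $n\to\infty$, each of the spaces $\mcP_n^d\subset I_n^d\subset K_n^d$ has dimension
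$$
\binom n\ell+O(n^{\ell-1}).
$$
Either conjecture holds in degree $d$ for every $n$, provided that it holds in degree $d$ for $n<\ell$.
\end{corollary}

Our last result holds in all degrees. Let $n\ge1$. The products $\psi^{\mathbf d}\kappa_{\mathbf k}$ of a $\psi$-monomial and a multi-index class $\kappa_{\mathbf k}=\kappa_{k_1,\ldots,k_m}$, with all $k_j\ge1$, form a basis of $\mbS_n$. Define operators of degree one by
\begin{align*}
U_i(\psi^{\mathbf d}\kappa_{\mathbf k})&:=(d_i+\tfrac12)\,\psi_i\psi^{\mathbf d}\kappa_{\mathbf k},\\
\widehat D(\psi^{\mathbf d}\kappa_{\mathbf k})&:=\psi^{\mathbf d}\Big(\sum_i(d_i+\tfrac12)^2\psi_i\kappa_{\mathbf k}
+\sum_j(k_j+\tfrac12)^2\kappa_{k_1,\ldots,k_j+1,\ldots,k_m}-\tfrac14\kappa_{\mathbf k,1}\Big).
\end{align*}

\begin{thm}\label{thm:operators}
The operators $U_i-U_j$ and $\widehat D-2(d+1)U_i$ map $K_n^d$ to $K_n^{d+1}$ and $\mcP_n^d$ to $\mcP_n^{d+1}$.
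\end{thm}

Thus each conjecture predicts that these operators act on the tautological ring. We do not know a geometric construction of them.

\subsection{Organization of the paper}

In Section~\ref{sec:residue} we describe $K_n$ by residues. Section~\ref{sec:layers} contains the proof of Theorem~\ref{thm:layers}, and Section~\ref{sec:technical} contains an interpolation lemma. Theorem~\ref{thm:kernel} and its corollary are proved in Section~\ref{sec:kernel}, and Theorem~\ref{thm:operators} is proved in Section~\ref{sec:operators}.

\section{The top pairing as a residue}\label{sec:residue}

We identify a linear form on $\mbS_n^d$ with its value on $\langle\Psi;\phi\rangle_d$, regarded as a function of $\Psi$ and $\phi$.

Consider the linear transformation of power series
\begin{equation}\label{eq:borel}
t^a\longmapsto\frac{z^{2a+1}}{(2a+1)!!}.
\end{equation}
Let $x_j$ be the transform of $t^j\Psi$ and let $y_{i,j}$ be the transform of $t^j\phi_i$. We write $x:=x_0$, $y_i:=y_{i,0}$ and $E:=z^2/2$. Then
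\begin{equation}\label{eq:dE}
dx_{j+1}=x_j\,dE,\qquad dy_{i,j+1}=y_{i,j}\,dE.
\end{equation}
All residues are taken at $z=0$.

\begin{lemma}\label{lemma:residue}
There are nonzero constants $C_{g,n}$ such that
\begin{align*}
\int_{\oM_{g,n}}\alpha_s\langle\Psi;\phi\rangle&=C_{g,n}\Res x^{-N}\Big(\prod_{i\ne s}y_i\Big)dy_s\qquad(n\ge1),\\
\int_{\oM_g}\lambda_g\lambda_{g-1}\langle\Psi\rangle&=C_{g,0}\Res x^{-N}dE.
\end{align*}
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\Psi=1+\sum_{k\ge1}\Psi_kt^k$. The usual expression of multi-index $\kappa$-classes as sums over permutations gives
\begin{equation}\label{eq:multi}
\exp\Big(-\sum c_j\kappa_j\Big)=\sum_{m\ge0}\frac{(-1)^m}{m!}\sum_{k_1,\ldots,k_m\ge1}\Psi_{k_1}\cdots\Psi_{k_m}\kappa_{k_1,\ldots,k_m}.
\end{equation}
By \cite[Section 2]{BSZ}, for $\sum d_i+\sum k_j=g-1$ we have
$$
\int_{\oM_{g,n}}\alpha_s\psi^{\mathbf d}\kappa_{\mathbf k}=C_{g,n}\frac{N(N+1)\cdots(N+m-1)\,(2d_s+1)}{\prod(2d_i+1)!!\prod(2k_j+1)!!}
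$$
with $C_{g,n}\ne0$. The sum over $m$ is a binomial series. We obtain $C_{g,n}$ times the coefficient of $z^{2g-2}$ in
$$
(x/z)^{-N}\,\frac{dy_s}{dz}\prod_{i\ne s}(y_i/z),
$$
and this coefficient is the stated residue. For $n=0$, Faber's intersection number formula gives in the same way the coefficient of $z^{2g-4}$ in $(x/z)^{-N}$.
\end{proof}

Take a product
$$
x^{-N-m}\,x_{k_1}\cdots x_{k_m}\,y_{1,j_1}\cdots y_{n,j_n},\qquad k_a,j_i\ge0,
$$
and replace one of its last $m+n$ factors by its differential. We assign to the result the weight $\sum k_a+\sum j_i$. A \emph{test form of weight $k$} is a linear combination of such expressions of weight $k$. Its residue is a linear form on $\mbS_n^{g-1-k}$.

\begin{lemma}\label{lemma:test}
The space $K_n^d$ is the common kernel of the residues of the test forms of weight $g-1-d$.
\end{lemma}

\begin{proof}
We have $\langle u;v\rangle\langle\Psi;\phi\rangle=\langle u\Psi;v_1\phi_1,\ldots,v_n\phi_n\rangle$. Apply Lemma~\ref{lemma:residue} and expand in the coefficients of $u=1+\sum u_jt^j$ and of the $v_i$. For $n\ge1$ we see that $K_n$ is cut out by the test forms whose differential stands on some $y_{s,j}$. For $n=0$ it is cut out by the forms $x^{-N-m}x_{k_1}\cdots x_{k_m}dE$. These are test forms, since $dE=x^{-1}dx_1$.

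The other test forms give nothing new. If the differential stands on $x_j$ with $j\ge1$, equation \eqref{eq:dE} brings the form to one of the types above. Otherwise the form is $x^{-M-1}q\,dx$, where $M\ge N>0$ and the monomial $q$ does not contain $x_0$. Its residue equals that of $M^{-1}x^{-M}dq$, which has already been treated.
\end{proof}

\section{Decomposition into layers}\label{sec:layers}

By relabelling the points we obtain ideals $I_T$ and $K_T$ in $\mbS_T$.

\begin{lemma}\label{lemma:stable}
Let $V$ be $I$ or $K$, and let $i\in T$. Then $V_{T\setminus i}\subset V_T$ and $\tau_i(V_T)\subset V_{T\setminus i}$.
\end{lemma}

\begin{proof}
We may take $T=\{1,\ldots,n\}$ and $i=n$. Relations pull back to relations, so $I_{n-1}\subset I_n$. Let $\pi$ be the universal curve over $\mcM_{g,n-1}$. The class of a polynomial $P\in I_n$ on this curve is pushed forward from the marked sections, on which $\psi_n$ vanishes. Hence $\tau_n(P)=\pi_*(\psi_nP)=0$.

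For $K$ we use two identities that follow from \eqref{eq:bracket} and \eqref{eq:transfer}. With $\phi=(\phi_1,\ldots,\phi_{n-1})$ they read
$$
\langle\Psi;\phi\rangle=\langle\Psi;\phi,\Psi\rangle,\qquad
\tau_n\langle\Psi;\phi,\phi_n\rangle=-\frac d{d\epsilon}\Big|_{\epsilon=0}\langle\Psi+\epsilon\phi_n;\phi\rangle.
$$
Substituting $\phi_n=\Psi$ takes test forms to test forms of the same weight. So does differentiating with respect to $\Psi$ in the direction $\phi_n$. Now apply Lemma~\ref{lemma:test}.
\end{proof}

Up to a scalar, the map \eqref{eq:transfer} is a conditional expectation in the urn scheme of Blackwell and MacQueen \cite{BM}. The argument below is a form of the Hoeffding decomposition for such urns, cf.\ \cite{Pec}.

\begin{lemma}\label{lemma:urn}
There is a positive definite inner product on $\mbS_T\otimes\mathbb R$ for which every map $\tau_i/(2g-3+|T|)$ is the orthogonal projection onto $\mbS_{T\setminus i}\otimes\mathbb R$.
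\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be independent uniform points of $[0,1]$. Consider the random measure
$$
\mu:=(g-1)\Big(dt+\sum_{j\ge1}2^{-j}\delta_{\xi_j}\Big)
$$
of mass $2g-2$, and interpret $\bk_a$ as its $a$-th moment. Choose $\psi_1,\psi_2,\ldots$ successively, where $\psi_{m+1}$ has the law
$$
\frac{\mu+\delta_{\psi_1}+\cdots+\delta_{\psi_m}}{2g-2+m}.
$$
Given $\mu$, the joint law of $\psi_1,\ldots,\psi_n$ is symmetric \cite{BM}. Therefore $\tau_i/(2g-3+|T|)$ is the conditional expectation given $\mu$ and the $\psi_j$ with $j\in T\setminus i$. It is an orthogonal projection for the $L^2$ inner product.

No nonzero polynomial vanishes almost surely. Indeed, the first $a$ moments of $\mu$ have a joint density, because their Jacobian with respect to $\xi_1,\ldots,\xi_a$ is a nonzero multiple of a Vandermonde determinant. Moreover, given $\mu$, the law of the $\psi_i$ dominates a positive multiple of Lebesgue measure on the cube.
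\end{proof}

For $P\in\mbS_T$, written in the variables $\psi_i$ and $\bk_j$, let $P^{\rm full}$ be the sum of its terms divisible by $\prod_{i\in T}\psi_i$.

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Let $V$ be $\mbS$, $I$ or $K$. By Lemmas~\ref{lemma:stable} and~\ref{lemma:urn}, an element $P\in V_T$ is orthogonal to $V_{T\setminus i}$ if and only if $\tau_iP=0$. Hence
\begin{equation}\label{eq:split}
V_T=(V_T\cap H_T)\oplus\sum_{i\in T}V_{T\setminus i}.
\end{equation}
This holds over $\mathbb R$, and so over $\mbQ$, since all the subspaces are rational. Taking $V=\mbS$, we see that
\begin{equation}\label{eq:full}
H_T\longrightarrow\Big(\prod_{i\in T}\psi_i\Big)\mbS_T,\qquad P\longmapsto P^{\rm full},
\end{equation}
is an isomorphism. In particular, $H_T^d=0$ for $|T|>d$.

By induction, \eqref{eq:split} gives $V_n=\sum_T(V_T\cap H_T)$. This sum is direct. Indeed, suppose that $\sum P_T=0$ and that $T$ is maximal with $P_T\ne0$. The terms of the sum that involve exactly the $\psi_i$ with $i\in T$ give $P_T^{\rm full}=0$, which contradicts \eqref{eq:full}.

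The symmetric group permutes the summands. This proves the theorem for $I$ and $K$, and passing to the quotient $\mbS_n/I_n$ proves it for $R$.
\end{proof}

\section{An interpolation lemma}\label{sec:technical}

Define rational functions of $a$ by
$$
r_j(a):=\prod_{h=1}^j\frac{2h+1}{2a+2h+1},\qquad s_j(a):=r_j(a)-1.
$$
We say that a function \emph{starts at $b$} if it vanishes at $a=1,\ldots,b-1$ and does not vanish at $a=b$.

\begin{lemma}\label{lemma:interpolation}
For every $b\ge1$, each of the following families has a linear combination that starts at $b$:
\begin{enumerate}
\item $s_1,\ldots,s_b$;
\item $a,s_1,\ldots,s_{b-1}$;
\item $s_2-2s_1,\ s_3-3s_1,\ \ldots,\ s_{b+1}-(b+1)s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $s_1,\ldots,s_b$ are linearly independent, since each has a new pole. They therefore span the space of functions $a\,q(a)\,r_b(a)$, where $q$ is a polynomial of degree less than $b$. Similarly, the second family spans the functions $a\,q(a)\,r_{b-1}(a)$ with $\deg q<b$. In both cases we take $q=(a-1)\cdots(a-b+1)$.

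For the third family put $J:=b+1$. Its span has dimension $b$ and consists of the functions $\sum_{j=0}^J\gamma_jr_j$ with $\sum\gamma_j=\sum j\gamma_j=0$. It is enough to show that no nonzero function of this form vanishes at $a=1,\ldots,b$.

By the first paragraph, the combinations of $r_0,\ldots,r_J$ that vanish at $a=0,\ldots,J-1$ form a line. This line is spanned by the combination with coefficients
$$
\gamma_j=(-1)^j\binom Jj\frac{(2j+2J-1)!!}{(2j+1)!!}.
$$
Indeed, for such $a$ the ratio $(2j+2J-1)!!/(2j+2a+1)!!$ is a polynomial in $j$ of degree less than $J$, so its $J$-th difference vanishes. On the other hand, $\sum j\gamma_j$ is, up to sign, the $J$-th difference of a polynomial of degree exactly $J$. It is not zero.
\end{proof}

Up to normalization, the numbers $\gamma_j$ are the coefficients of the Bessel polynomials of Krall and Frink \cite{KF}.

\section{Proofs of Theorem~\ref{thm:kernel} and Corollary~\ref{cor:count}}\label{sec:kernel}

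\subsection{Test forms with a prescribed leading term}

Let $n=\ell\ge1$. We use the coordinates
$$
\Psi=\exp\Big(\sum_{a\ge1}c_at^a\Big),\qquad\phi_i=\Psi\cdot\Big(1+\sum_{a\ge1}\rho_{i,a}t^a\Big).
$$
Then
$$
\langle\Psi;\phi\rangle=\exp\Big(-\sum_ac_a\bk_a\Big)\prod_i\Big(1+\sum_a\rho_{i,a}\psi_i^a\Big).
$$
So the value of a linear form on a monomial in the $\psi_i$ and $\bk_a$ is, up to a nonzero factor, the corresponding Taylor coefficient in the $\rho_{i,a}$ and $c_a$.

Let $\mathfrak c$ be the ideal generated by the $c_a$, and put $\zeta_a:=z^{2a}/(2a+1)!!$. Define expressions of weight $j$ by
$$
X_j:=(2j+1)!!\,\frac{x_j}x,\qquad Y_{i,j}:=(2j+1)!!\,\frac{y_{i,j}\,x-x_j\,y_i}{x^2}.
$$
Directly from \eqref{eq:borel} we obtain
\begin{align*}
X_j&\equiv z^{2j}\Big(1+\sum_as_j(a)c_a\zeta_a\Big)&&\bmod\mathfrak c^2,\\
Y_{i,j}&\equiv z^{2j}\sum_as_j(a)\rho_{i,a}\zeta_a&&\bmod\mathfrak c,\\
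d(y_1/x)&\equiv\sum_a2a\,\rho_{1,a}\zeta_a\,\frac{dz}z&&\bmod\mathfrak c.
\end{align*}
Before any reduction, $Y_{i,j}$ is homogeneous linear in the variables $\rho_{i,a}$, because it vanishes for $\phi_i=\Psi$. The same is true of $d(y_1/x)$ and the variables $\rho_{1,a}$.

We now take the three combinations from Lemma~\ref{lemma:interpolation}, and we equalize weights by powers of $X_1$.
\begin{itemize}
\item A combination $L_{i,b}$ of the $X_1^{b-j}Y_{i,j}$, $1\le j\le b$, has weight $b$ and satisfies
$$
L_{i,b}\equiv z^{2b}\sum_af_b(a)\rho_{i,a}\zeta_a\bmod\mathfrak c.
$$
\item A combination $\Lambda_b$ of $X_1^{b-1}d(y_1/x)$ and the $X_1^{b-1-j}Y_{1,j}\,dx/x$, $1\le j<b$, has weight $b-1$ and satisfies
$$
\Lambda_b\equiv z^{2b-2}\sum_af'_b(a)\rho_{1,a}\zeta_a\,\frac{dz}z\bmod\mathfrak c.
$$
\item A combination $Z_b$ of the $X_1^{b+1-j}(X_j-X_1^j)$, $2\le j\le b+1$, has weight $b+1$ and satisfies
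$$
Z_b\equiv z^{2b+2}\sum_af''_b(a)c_a\zeta_a\bmod\mathfrak c^2.
$$
\end{itemize}
Here $f_b$, $f'_b$ and $f''_b$ denote three functions that start at $b$.

\begin{proposition}\label{prop:many}
Let $\ell\ge1$ and $P\in K_\ell^d$. If $P^{\rm full}\ne0$, then it contains a monomial with at least $g+1-2d$ factors $\bk_a$, counted with multiplicity.
\end{proposition}

\begin{proof}
Choose a monomial
$$
M=\psi_1^{a_1}\cdots\psi_\ell^{a_\ell}\,\bk_{b_1}\cdots\bk_{b_m}
$$
of $P^{\rm full}$ with $m$ maximal, and suppose that $h:=g-2d-m\ge0$. Then
$$
\omega:=x^{2-2g}\,X_1^h\,\Lambda_{a_1}\prod_{i=2}^\ell L_{i,a_i}\prod_{j=1}^mZ_{b_j}
$$
is a test form of weight $h+d-1+m=g-1-d$.

Every term of $\omega$ contains one variable $\rho_{i,a}$ for each $i$, and at least $m$ variables $c_a$. Therefore $\Res\omega$ vanishes on $P-P^{\rm full}$ and on all monomials with fewer than $m$ factors $\bk_a$.

The part of $\omega$ of degree exactly $m$ in the $c_a$ is obtained by multiplying the expansions displayed above. In these expansions the indices are at least $a_1,\ldots,a_\ell,b_1,\ldots,b_m$, respectively. A term has a nonzero residue exactly when its indices add up to $d$, so all these inequalities must be equalities. Thus, among the monomials with $m$ factors $\bk_a$, the form $\Res\omega$ is nonzero on $M$ and only on $M$.

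It follows that $\Res\omega$ does not vanish on $P$. This contradicts Lemma~\ref{lemma:test}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Let $P\in K^d_{[\ell]}$ be nonzero. By \eqref{eq:full} we have $P^{\rm full}\ne0$. A monomial of $P^{\rm full}$ has at most $d-\ell$ factors $\bk_a$. Hence Proposition~\ref{prop:many} gives $d-\ell\ge g+1-2d$, that is, $3d\ge g+\ell+1$.

This proves the vanishing in the first part. In that case $R^d_{[\ell]}=H^d_\ell$, and its dimension is read off from \eqref{eq:full}.

Suppose that $3d=g+\ell+1$. Then $P^{\rm full}$ must contain the monomial $\psi_1\cdots\psi_\ell\,\bk_1^{d-\ell}$, so $\dim K^d_{[\ell]}\le1$. The polynomial $Q:=\langle A;B,\ldots,B\rangle_d$ has defect zero and lies in $\mcP_\ell\subset I_\ell$. Since
$$
\log A=\tfrac5{48}t+\cdots,\qquad B/A=1-\tfrac14t+\cdots,
$$
the coefficient of this monomial in $Q$ is
$$
\frac{(-1/4)^\ell(-5/48)^{d-\ell}}{(d-\ell)!}\ne0.
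$$
By \eqref{eq:split}, the component of $Q$ in $H_\ell$ is a nonzero element of $I^d_{[\ell]}$. The theorem is proved.

\subsection{Proof of Corollary~\ref{cor:count}}

The assumption $2d\le g+1$ means that $\ell\le d$. Let $Q_T$, for $|T|=\ell$, be the pullbacks to $\mbS_n$ of the relation $Q$. They belong to $\mcP_n$, because pulling back amounts to inserting $e_0=A$ at the new points. They are linearly independent, since $Q^{\rm full}\ne0$. Hence $\dim\mcP_n^d\ge\binom n\ell$. Theorems~\ref{thm:layers} and~\ref{thm:kernel} give the matching upper bound for $\dim K_n^d$.

For $V=I$ or $V=K$, the same theorems show that $V_n^d$ is spanned by the $Q_T$ and by the spaces $V_T^d$ with $|T|<\ell$. This proves the last assertion for the perfect pairing conjecture.

For Pixton's conjecture it remains to note that $\mcP_{n-1}\subset\mcP_n$. Pulling back \eqref{eq:pixton} inserts the series $A+\sum p_we_w$ at the new point, and this preserves the defect.

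\section{Proof of Theorem~\ref{thm:operators}}\label{sec:operators}

Consider the following operators on power series in $t$:
$$
\theta:=t\partial_t,\qquad U:=t(\theta+\tfrac12),\qquad D:=t(\theta+\tfrac12)^2.
$$
The operator $U_i$ acts on $\langle\Psi;\phi\rangle$ by replacing $\phi_i$ with $U\phi_i$. By \eqref{eq:multi} and homogeneity in $\Psi$,
$$
\widehat D\langle\Psi;\phi\rangle=\frac d{d\epsilon}\Big|_{\epsilon=0}\langle\Psi+\epsilon D\Psi;\ \phi_1+\epsilon D\phi_1,\ldots,\phi_n+\epsilon D\phi_n\rangle.
$$

\subsection{The kernel of the pairing}

Let $y_j$ be the transform \eqref{eq:borel} of $t^j\phi$, for any series $\phi$. A check on monomials shows that the transforms of $t^jU\phi$ and $t^j(D+U)\phi$ are, respectively,
\begin{equation}\label{eq:variations}
Ey_j-(j+1)y_{j+1}\qquad\text{and}\qquad E^2\partial_Ey_j-2jEy_j+j(j+1)y_{j+1}.
\end{equation}
We also have $d(Ey_j)=E\,dy_j+dy_{j+1}$.

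Let $\omega$ be a test form of weight $k=g-2-d$, so that $\Res\omega$ is a linear form on $\mbS_n^{d+1}$. We compute its variations modulo test forms of weight $k+1$, using \eqref{eq:variations}.
\begin{itemize}
\item Applying $U$ to $\phi_i$ gives $E\omega$.
\item Varying all the series by $U$ gives $(n-N)E\omega=(2-2g)E\omega$.
\item Varying all the series by $D+U$ gives $-2kE\omega$ plus the Lie derivative of $\omega$ along $E^2\partial_E$. The latter is exact and has no residue.
\end{itemize}
Consequently $(\Res\omega)\circ U_i$ is congruent to $\Res E\omega$. Likewise $(\Res\omega)\circ\widehat D$ is congruent to
$$
(2g-2-2k)\Res E\omega=2(d+1)\Res E\omega.
$$
So the composition of $\Res\omega$ with either operator of the theorem is the residue of a test form of weight $g-1-d$. By Lemma~\ref{lemma:test}, both operators map $K_n^d$ to $K_n^{d+1}$.

\subsection{Pixton's relations}

Let $w\mapsto\bar w$ be the involution that exchanges $3j$ and $3j+1$. Comparing coefficients, we find
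$$
UA=\tfrac23(A-B)+\tfrac13tA,\qquad UB=\tfrac23(B-A)+\tfrac23tB.
$$
Therefore
\begin{equation}\label{eq:U}
(U-\tfrac23)e_w=-\tfrac23e_{\bar w}+\tfrac{w+1}3e_{w+3}.
\end{equation}
Adding these equations for $w$ and $\bar w$ and dividing by $t$, we get
$$
(\theta+\tfrac12)(e_w+e_{\bar w})=\tfrac{w+1}3e_w+\tfrac{\bar w+1}3e_{\bar w}.
$$
Now use $D=(\theta-\frac12)U$ and $(\theta-\frac12)e_{w+3}=Ue_w$. This gives
\begin{equation}\label{eq:D}
(D-\tfrac43\theta)e_w=-\tfrac{2(w+\bar w-1)}9e_{\bar w}+\tfrac{(w+1)^2}9e_{w+3}.
\end{equation}

Let $Q_d$ be a coefficient of \eqref{eq:pixton} with even nonnegative defect. Let $Q_{d+1}$ be the coefficient with the same indices in degree $d+1$. The right-hand sides of \eqref{eq:U} and \eqref{eq:D} change the sum of the indices by $3$, $1$ or $-1$. The term $e_0=A$ of the first argument contributes through \eqref{eq:D} by creating a new index $3$. Since $d$ grows by one, the defect grows by $0$, $2$ or $4$.

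Varying all the series by $\theta$ multiplies the part of degree $d+1$ by $d+1$. Hence, modulo $\mcP_n^{d+1}$,
$$
U_iQ_d\equiv\tfrac23Q_{d+1},\qquad\widehat DQ_d\equiv\tfrac43(d+1)Q_{d+1}.
$$
The term $Q_{d+1}$ cancels in both $(U_i-U_j)Q_d$ and $(\widehat D-2(d+1)U_i)Q_d$. The theorem is proved.

\end{document}
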